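\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf The Coulomb problem on a 3-sphere and the Galois group of the Runge--Lenz spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The eigenvalues of the Runge--Lenz vector of the Coulomb problem on a 3-sphere obey an algebraic equation, which selects the Heun polynomials of degree $n$. Bellucci and Yeghikyan raised the question of its explicit solution. We prove that, apart from a trivial zero root, this equation is irreducible for every $n$ and every magnetic quantum number $m$. For every $n$ and all but finitely many $m$ its Galois group consists of all signed permutations. The Runge--Lenz spectrum of the $N$-th energy level can be expressed by radicals in the coupling constant if and only if $N\le 9$. For higher levels it cannot be expressed by elementary functions and quadratures either.
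\end{abstract}

\section{Introduction}

In flat space the hidden symmetry of the Coulomb problem gives more than the energy levels. It also gives the spectrum of the third component of the Runge--Lenz vector, which is equidistant inside each level and determines the linear Stark effect \cite{ll}.

Much of this picture survives on the sphere $x_0^2+x_1^2+x_2^2+x_3^2=1$. The Hamiltonian and its levels are \cite{schrod}
\be
-\Delta-\gamma\frac{x_0}{\sqrt{1-x_0^2}},\qquad E_N=N^2-1-\kappa^2,\qquad \kappa=\frac{\gamma}{2N}.
\ee
There is a conserved Runge--Lenz vector, but the symmetry algebra is nonlinear \cite{higgs,leemon}. The third component of this vector is diagonalized by separating the variables in an analogue of the parabolic coordinates \cite{ps,by}.

Bellucci and Yeghikyan \cite{by} expressed the resulting wave functions through Heun polynomials of degree $n=N-|m|-1$. They obtained an algebraic equation for the eigenvalues, and its special form led them to hope for an explicit solution in terms of the parameters of the system. Recently Yeghikyan \cite{y} settled the other questions of \cite{by}. He found the orthogonality relations, the normalization constants and the first-order Stark shift. The last two are expressed through the same eigenvalues and the corresponding eigenvectors, which remained implicit.

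In the present work we answer the question about the eigenvalues. Below $m$ stands for $|m|$, and we shall also treat it as a continuous parameter. For $n\geq1$ the equation has the form
\be
P(\lambda)=\lambda^{n+1-2d}\,Q(\lambda^2)=0,\qquad d=\left\lfloor\frac{n+1}{2}\right\rfloor,\label{PQ}
\ee
where $Q$ has degree $d$. Let $G_{n,m}\subset S_d$ be the Galois group of $Q$ over the field $\C(\gamma)$ of rational functions. Equivalently, it is the group of permutations of the roots produced by analytic continuation in $\gamma$. We prove the following.

\begin{itemize}
\item[\bf A.] {\it For every $n\ge1$ and every real $m>-1$ the polynomial $Q(\lambda^2)$ is irreducible over $\C(\gamma)$. Its Galois group is $(\mathbb{Z}/2)^d\rtimes G_{n,m}$, and $G_{n,m}$ is transitive.}
\item[\bf B.] {\it For every $n\ge 1$ we have $G_{n,m}=S_d$ for all but finitely many $m$. The Galois group of $P$ over $\C(m,\gamma)$ is the group of all $2^dd!$ signed permutations. Hence a formula in radicals in $m$ and $\gamma$ for a nonzero eigenvalue exists if and only if $n\le8$.}
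\item[\bf C.] {\it For every integer $m\ge0$ the group $G_{n,m}$ is non-solvable for $n=9$, for $n=10$, and for all sufficiently large $n$. The Runge--Lenz spectrum of the level $N$ is expressible by radicals in $\gamma$ if and only if $N\le9$.}
\end{itemize}

The equation \eqref{PQ} turns out to be the characteristic equation of a tridiagonal pencil. Shapiro \cite{shapiro} proved that such pencils are irreducible when the diagonal entries are distinct and the off-diagonal ones are generic. This does not cover our case, where the off-diagonal entries are prescribed. Nor is it enough that they are nonzero: the same paper contains reducible pencils with nonzero off-diagonal entries and the same equidistant diagonal as ours. We start from the trace argument used by Djakov and Mityagin \cite{dm} for infinite pencils of Mathieu type (see also \cite{msw}). It says that the high orders of perturbation theory must sum to zero over each irreducible component. The new point is that in our problem these sum rules can be controlled to all orders, and together they determine the components.

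The material is arranged in the following way.

Section 2 gives two tridiagonal forms of the eigenvalue problem.

Section 3 is devoted to the expansion of the eigenvalues at strong coupling.

Section 4 contains the proofs of A, B and C.

The last section collects the consequences and the questions which remain open.

\section{The two bases}

Our starting point is the Heun equation of \cite{by} (see also \cite{y}). With the energy set to $E_N$ it reads $L\,Hp=i\lambda\,Hp$, where
\be
\begin{gathered}
L=z(z^2-1)\partial_z^2+\left[\Gamma(z^2-1)+2(m+1)z^2\right]\partial_z-nbz,\\
\Gamma=-n-m-i\kappa,\qquad b=m+1-i\kappa .
\end{gathered}
\ee
The number $\lambda$ is the Runge--Lenz eigenvalue. It equals $\beta/2$ in the notation of \cite{by} and $\beta$ in that of \cite{y}. The operator $L$ preserves the polynomials of degree at most $n$, and $P(\lambda)=\det(\lambda+iL)$ on this space. From now on we use $\kappa$ instead of $\gamma$ as the variable, allow any complex $m$, and put
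\be
M=n+1,\qquad B=n+1+2m,\qquad t=\kappa^2,\qquad w=i\kappa .
\ee

In the basis $z^k$, $0\le k\le n$, the matrix $-iL$ is tridiagonal with zero diagonal. The product of its two entries connecting $z^{k-1}$ and $z^k$ is
\be
u_k=k(M-k)(k+m-w)(M-k+m+w).\label{u}
\ee
Therefore $P=D_M$, where
\be
D_0=1,\qquad D_1=\lambda,\qquad D_{k+1}=\lambda D_k-u_kD_{k-1}.\label{rec}
\ee
This is the equation of \cite{by}, and it has the form \eqref{PQ}.

The second basis is
\be
|r\rangle=i^k(z-1)^k(z+1)^{n-k},\qquad r=n-2k\in\{n,n-2,\dots,-n\}.
\ee
For $\phi=|r\rangle$ we have $(z^2-1)\phi'=(nz-r)\phi$. Using this relation and its derivative we find
\be
\frac{L\phi}{\phi}=i\kappa r+\frac{-(n+m)r(z^2+1)+(r^2+n^2+2nm)z}{z^2-1}.
\ee
The fraction equals $f(1+r)\frac{z+1}{z-1}-f(1-r)\frac{z-1}{z+1}$, where
\be
f(y)=\tfrac14(y-M)(y-B).
\ee
Thus
\be
-iL=\kappa R+J_++J_-,\qquad R|r\rangle=r|r\rangle,\qquad J_\pm|r\rangle=f(1\pm r)\,|r\pm2\rangle .\label{pencil}
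\ee
The product of the two entries connecting $|y-1\rangle$ and $|y+1\rangle$ is
\be
v(y)=f(y)f(-y)=\tfrac1{16}(y^2-M^2)(y^2-B^2).\label{v}
\ee
The characteristic polynomial of a tridiagonal matrix depends only on the diagonal and on these products. Since $v$ is even, reversing the order of the basis shows that $P$ is even in $\kappa$. Hence $Q(x)$ has coefficients in $\mathbb{Z}[t,m]$. It is also unchanged under $B\to-B$, that is, under $m\to-M-m$.

The matrix $R$ has simple spectrum. So for large $|\kappa|$ the eigenvalues are convergent Laurent series $\lambda_r=\kappa r+\dots$, and $\lambda_{-r}=-\lambda_r$. The roots of $Q$ are $x_r=\lambda_r^2$ with $r>0$. We label them by $r$ for all $m$ at once, so that all the groups $G_{n,m}$ with a given $n$ act on the same set.

\section{The strong coupling expansion}

Put $\varepsilon=1/\kappa$. We need the dependence of $\lambda_r$ on $r$ in every order in $\varepsilon$. We obtain it by the standard method of the quantum Birkhoff normal form (see, e.g., \cite{gp}).

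Let us treat $M$ and $B$ as indeterminates. Let $S$ be the shift $|r\rangle\to|r+2\rangle$, so that $J_\pm=S^{\pm1}f(1\pm R)$. The products $J_+J_-$ and $J_-J_+$ are polynomials in $R$. Hence the elements $R^iJ_\pm^k$ span an algebra $\mathcal A$ over $\Q[M,B]$. By the degree of an element we mean its degree in $R$, with $S$ of degree zero. The commutator of elements of degrees $a$ and $a'$ has degree at most $a+a'-1$. After the replacement $R\to r$, $S\to\sigma$, its part of this degree is the Poisson bracket of the leading parts,
\be
\{X,Y\}=2\sigma(X_rY_\sigma-X_\sigma Y_r)=2\partial_r(\sigma XY_\sigma)-2\sigma\partial_\sigma(XY_r).\label{pb}
\ee

Consider a series $T=R+\sum_{j\ge1}\varepsilon^jT_j$ with $T_j\in\mathcal A$ of degree at most $j+1$. The operator $R+\varepsilon(J_++J_-)$ is of this kind. Decompose $T_j=\sum_kT_{j,k}$, where $[R,T_{j,k}]=2kT_{j,k}$, and put $X=\sum_{k\ne0}T_{j,k}/(2k)$. Conjugation by $\exp(\varepsilon^jX)$ does not change the orders below $j$, replaces $T_j$ by the polynomial $T_{j,0}$ in $R$, and preserves the bounds on the degrees. Doing this for $j=1,2,\dots$ we bring $R+\varepsilon(J_++J_-)$ to the form $\Lambda(R)$, where
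\be
\Lambda(r)=r+\sum_{j\ge1}\varepsilon^j\Lambda_j(r),\qquad \Lambda_j\in\Q[r,M,B],\qquad \deg_r\Lambda_j\le j+1 .\label{Lam}
\ee
For a positive integer $M$ the algebra $\mathcal A$ acts on the space of the previous section, because $f(M)=0$. Therefore $\lambda_r=\kappa\Lambda(r)$.

The polynomials $\Lambda_j$ are symmetric in $M$ and $B$, since $f$ is. They are odd in $r$ and vanish for odd $j$. Indeed, by the symmetries of $P$ these identities hold for all positive integers $M$, all $B$ and all $r=n,n-2,\dots,-n$, and so they hold identically. The expansion begins with
\be
\lambda_r=\kappa r+\frac{r(M^2+B^2-2r^2-2)}{8\kappa}+O(\kappa^{-3}).
\ee

Let us find the leading coefficients in \eqref{Lam}. Keep only the part of degree $j+1$ in the order $\varepsilon^j$. Then the conjugations become the maps $\exp(\varepsilon^j\{X,\cdot\})$, which do not involve $M$ and $B$. They carry
\be
T^{0}=r+\tfrac14\varepsilon r^2(\sigma+\sigma^{-1})
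\ee
into the leading part $\Lambda^0(r)$ of $\Lambda(r)$. These maps are automorphisms of the ring $\Q[r^{\pm1},\sigma^{\pm1}][[\varepsilon]]$. By \eqref{pb} they preserve the coefficient of $r^{-1}\sigma^0$, which we denote by $\Res$. Hence $\Res(\Lambda^0)^{-l}=\Res(T^0)^{-l}$ for all $l\ge1$. The right-hand side is zero for even $l$ and equals $\binom{4j}{2j}\binom{2j}{j}(\varepsilon/4)^{2j}$ for $l=2j+1$. By Lagrange's inversion formula, the left-hand side is $l$ times the $l$-th coefficient of the series inverse to $\Lambda^0(r)$. Thus
\be
r=\Lambda^0\,h\!\left(\frac{(\varepsilon\Lambda^0)^2}{16}\right),\qquad h(Z)=\sum_{j\ge0}h_jZ^j,\qquad h_j=\frac1{2j+1}\binom{4j}{2j}\binom{2j}{j}.
\ee
In terms of $Z=(\varepsilon\Lambda^0)^2/16$ this says $\varepsilon^2r^2/16=Zh(Z)^2$. Applying Lagrange's formula once more, we get for $a\ge1$
\be
[\varepsilon^{2j}r^{2K}]\,\Lambda(r)^{2a}=\frac{a}{16^jK}\,[Z^j]\,h(Z)^{-2K},\qquad K=a+j.\label{top}
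\ee
Here square brackets denote the coefficient of a monomial, and $r^{2K}$ is the highest power of $r$ which can occur in this order.

We need the following non-vanishing property:
\be
\text{\it for every $K\ge3$ there is $j$ with $K/2<j<K$ and $[Z^j]\,h^{-2K}\ne0$.}\label{nonv}
\ee
To prove it, let $\ord$ be the exponent of $2$ in a rational number, and let $s(j)$ be the number of ones in the binary expansion of $j$. We have
\[
h_j=\frac{4^j(4j-1)!!}{(2j+1)\,j!^2},\qquad \ord j!=j-s(j).
\]
Modulo $8$, odd squares equal $1$, and $(4j-1)!!$ equals $1$ for even $j$ and $3$ for odd $j$. It follows that
\be
\ord h_j=2s(j),\qquad 4^{-s(j)}h_j\equiv5^{\lfloor j/2\rfloor}\pmod 8.\label{two}
\ee
With $A=-2K$ the binomial expansion gives
\be
\frac1A[Z^j]\,h^A=\sum_{k\ge1}\frac1k\binom{A-1}{k-1}\sum_{\substack{j_1+\dots+j_k=j\\ j_i\ge1}}h_{j_1}\cdots h_{j_k}.\label{sum}
\ee
Each term has $\ord\ge2D-\ord k$, where $D=\sum_is(j_i)\ge k$.

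If $K$ is not a power of $2$, take for $j$ the power of $2$ between $K/2$ and $K$. The term with $k=1$ has $\ord=2$, and all the others have $\ord\ge3$. So the sum is nonzero.

If $K=4\nu$, where $\nu\ge1$ is a power of $2$, take $j=3\nu$. Now $8$ divides $A$ and $D\ge2$. We compute \eqref{sum} modulo $2^7$.
\begin{itemize}
\item The terms with $D=2$ give $h_{3\nu}+(A-1)h_\nu h_{2\nu}$. By \eqref{two} this is divisible by $2^7$.
\item The terms with $D=3$ come from $(\nu,\nu,\nu)$ and, if $\nu\ge2$, from the two orderings of $(5\nu/2,\nu/2)$ and the three orderings of $(2\nu,\nu/2,\nu/2)$. The binomial coefficients with $k=2,3$ are odd, so each of these groups has $\ord=6$. There are one or three groups, hence their sum has $\ord=6$.
\item The terms with $D\ge4$ have $\ord\ge7$, unless $D=k=4$, when $\ord\ge6$. In that case the $j_i$ are four powers of $2$, not all equal. They have an even number of orderings, so the total contribution again has $\ord\ge7$.
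\end{itemize}
Thus the sum has $\ord=6$, and \eqref{nonv} is proved.

For each $K\ge3$ let us fix $j$ as in \eqref{nonv}, put $a=K-j$, and define
\be
c_K(r)=[\varepsilon^{2j}]\,\Lambda(r)^{2a}.
\ee
This is an even polynomial which vanishes at $r=0$. By \eqref{top} it has degree exactly $2K$, and its leading coefficient does not depend on $M$ and $B$. Since $j>a$, it is the coefficient of a {\it negative} power of $\kappa$ in $\lambda_r^{2a}$.

There is a unique odd polynomial $C_K(y)$, of degree $2K+1$, such that
\be
c_K(r)=C_K(r+1)-C_K(r-1).
\ee
The condition $c_K(0)=0$ gives $C_K(1)=0$. Further, $\sum_r\lambda_r^{2a}$ is the trace of a power of the matrix \eqref{pencil}, so it is a polynomial in $\kappa$. Summing $c_K$ over all $r$ we get $2C_K(M)=0$. This holds for all positive integers $M$ and all $B$, hence identically. By the symmetry between $M$ and $B$ we also have $C_K(B)=0$. Thus $C_K$ is divisible in $\Q[y,M,B]$ by each of $y$, $y\pm1$, $y\pm M$, $y\pm B$, and we arrive at
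\be
C_K(y)=y(y^2-1)\,v(y)\,g_K(y^2),\qquad \deg g_K=K-3.\label{key}
\ee
The leading coefficient of $g_K$ is a nonzero rational number; for example, $g_3=-1/4$. Therefore, for any values of $M$ and $B$, the polynomials $g_3,g_4,\dots$ form a basis of all polynomials in one variable.

\section{The Galois group}

\subsection*{Irreducibility}

We first find the orbits of $G_{n,m}$ for any complex $m$. Call $y$ a link if $y-1$ and $y+1$ are both positive labels. If $v(y)=0$ at a link, the determinant of \eqref{pencil} factorizes, and the set of labels $r>y$ is invariant. Let us show that there are no other obstructions:
\be
\text{\it if $v(y)\ne0$ at a link $y$, then $y-1$ and $y+1$ lie in the same orbit.}\label{orb}
\ee

Let $\chi$ be the indicator function of an orbit. The sum $\sum_r\chi(r)x_r^a$ is invariant, so it is a rational function of $\kappa$. It has no finite poles, so it is a polynomial. Hence $\sum_r\chi(r)c_K(r)=0$ for every $K\ge3$. Let us sum by parts. The boundary terms vanish, because $C_K(0)=C_K(1)=C_K(M)=0$. Using \eqref{key} we obtain
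\be
\sum_{\text{links }y}\bigl[\chi(y-1)-\chi(y+1)\bigr]\,y(y^2-1)\,v(y)\,g_K(y^2)=0,\qquad K\ge3.
\ee
All links satisfy $y\ge2$ and have different squares, and the $g_K$ span all polynomials. So $[\chi(y-1)-\chi(y+1)]\,v(y)=0$ at each link, which proves \eqref{orb}.

For real $m>-1$ we have $B>M-2\ge y$. Thus $v$ does not vanish at any link, and $G_{n,m}$ is transitive.

Now we turn to the signs of the eigenvalues, still for real $m>-1$. Take the square of the matrix $-iL$ in the basis $z^k$ and restrict it to the odd $k$. This is a $d\times d$ tridiagonal matrix with characteristic polynomial $Q$. The products of its off-diagonal entries are $u_2u_3,\ u_4u_5,\dots$. For real $w$ with $0\le w<m+2$ these products are positive, by \eqref{u}. So on this interval the roots of $Q$ are real, simple and analytic in $w$.

At $w=0$ all $u_k$ with $1\le k\le n$ are positive. Then the roots of $P$ are real and simple, and the roots of $Q$ are positive. At $w=m+2$ we have $u_2=0$, so $u_1<0$ is a root of $Q$. Hence the smallest root of $Q$ has a zero of odd order at some $w_0\in(0,m+2)$, where the other roots are positive. A small loop around $w_0$ changes the sign of one pair $\pm\lambda_r$ and fixes all the other eigenvalues.

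Since $G_{n,m}$ is transitive, the conjugates of this element change the sign of any chosen pair. So the Galois group of $P$ contains all sign changes and is transitive on the $2d$ nonzero roots. This proves A.

\subsection*{Dependence on the magnetic quantum number}

Let $H$ be a subgroup of $S_d$. We shall use the following form of the classical resolvent criterion:
\begin{quote}
$(\ast)$ {\it The Galois group of $Q$ is contained in $H$ if and only if, for every $H$-invariant polynomial $\Phi$ with integer coefficients, the series $\Phi(x_n,x_{n-2},\dots)$ contains no negative powers of $t$.}
\end{quote}
Indeed, if the group is contained in $H$, then $\Phi(x)$ is rational and integral over the ring of polynomials, so it is a polynomial. Conversely, let all these series be polynomials. Then the Galois group fixes the coefficients of
\[
\prod_{\pi\in H}\Bigl(\xi_0-\sum_{r>0}\xi_rx_{\pi(r)}\Bigr),
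\]
where the $\xi$ are indeterminates. So it permutes the factors. As the $x_r$ are distinct, it lies in $H$.

This argument works over any field of constants over which the series $x_r$ are defined and distinct, and with either $\kappa$ or $t$ as the variable. It also works for $P$ and the series $\lambda_r$ in $\kappa$. By \eqref{Lam}, the coefficients of all these series belong to $\Q[m]$. We draw three conclusions.
\begin{enumerate}
\item[(a)] The set of $m\in\C$ with $G_{n,m}\subset H$ is defined by polynomial equations. So it is either finite or the whole of $\C$.
\item[(b)] The Galois group of $P$ over $\C(m,\kappa)$ contains the one over $\C(\kappa)$ for each value of $m$.
\item[(c)] For integer $m$ the Galois group of $Q$ over $\Q(t)$ equals $G_{n,m}$.
\end{enumerate}

Let $d\ge2$, and suppose that $H$ contains $G_{n,m}$ for all $m$. We use three values of $m$.

For $m=0$ the group is transitive.

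For $m=-1$ we have $B=n-1$, and $v$ vanishes only at the link $y=n-1$. By \eqref{orb} the group fixes the label $n$ and is transitive on the others. So $H$ is doubly transitive.

For $m=-2$ we have $B=n-3$, and the matrix \eqref{pencil} splits into blocks. The block with $r=n,n-2$ has the eigenvalues
\be
(n-1)\kappa\pm\sqrt{\kappa^2-n(n-2)},
\ee
and the block with $r=-n,2-n$ has the opposite ones. In the remaining block, $|r|\le n-4$, all the products $v(y)$ are positive. So its eigenvalues are simple, and hence analytic, at every real $\kappa$. A loop which goes along the real axis and encircles $\kappa=\sqrt{n(n-2)}$ therefore transposes $x_n$ and $x_{n-2}$ and fixes the other roots.

A doubly transitive group with a transposition is the symmetric group, so $H=S_d$. By (a), each proper subgroup of $S_d$ contains $G_{n,m}$ for only finitely many $m$. Hence $G_{n,m}=S_d$ for all but finitely many $m$, which is trivially true for $d=1$ as well. Together with A and (b) this gives the group of all signed permutations over $\C(m,\kappa)=\C(m,\gamma)$. This group is transitive on the nonzero roots, and it is solvable exactly when $d\le4$, that is, $n\le8$. This proves B.

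\subsection*{The physical values of $m$}

For $n=9$ and $n=10$ the polynomial $Q$ is a quintic, and we can exclude the exceptional integers $m$ completely. By a theorem of Galois, a solvable transitive group of degree $5$ consists of affine maps of $\F_5$. Such a map, other than the identity, has at most one fixed point. So it suffices to find a nontrivial element of $G_{n,m}$ with at least two fixed points.

We use (c) and Dedekind's theorem. If, for an integer $t$, the polynomial $Q$ is squarefree modulo a prime, then the degrees of its irreducible factors are the cycle lengths of an element of the Galois group over $\Q(t)$. Take the prime $11$. The symmetry $m\to-M-m$ leaves six cases for each $n$:
\[
\begin{array}{c|c|c|c|l}
n&m\bmod 11&t&w&\text{irreducible factors of }Q\text{ modulo }11\\ \hline
9&0,\,1&6&4&x(x-2)(x-9)(x^2+4)\\
9&2,\,10&7&2&x(x-6)(x^3+6x^2+3x+3)\\
9&3,\,9&10&1&x(x-8)(x^3+8x^2+9x+10)\\
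9&4,\,8&6&4&x(x-7)(x^3+7x^2+5x+3)\\
9&5,\,7&2&3&x(x-5)(x-6)(x^2+3)\\
9&6&1&&(x-1)(x-5)(x^3+6x^2+9x+7)\\ \hline
10&0&6&4&(x-4)(x-8)(x-9)(x^2+10x+4)\\
10&1,\,10&6&4&(x-6)(x-9)(x^3+4x^2+6x+1)\\
10&2,\,9&8&5&(x-6)(x-9)(x-10)(x^2+3x+3)\\
10&3,\,8&8&5&x(x-7)(x^3+7x^2+5x+4)\\
10&4,\,7&2&3&x(x-7)(x^3+7x^2+5x+3)\\
10&5,\,6&1&&(x-1)(x-5)(x^3+6x^2+9x+7)
\end{array}
\]
The rows in which $w$ is given follow from \eqref{u} and \eqref{rec}, with $t\equiv-w^2$. The matrix splits into small blocks, so the calculation is short. For instance, for $n=9$, $m=1$, $w=4$ we have
\[
(u_1,\dots,u_9)\equiv(1,1,0,0,5,10,1,10,5),\qquad Q\equiv x(x-2)(x^3+2x^2+4x+8).
\]
In the two rows with $t=1$ we use \eqref{pencil} with $\kappa=1$. It splits into a block with characteristic polynomial $\lambda^5+8\lambda^4+10\lambda^3+5\lambda+8$, a block with the opposite eigenvalues and, for $n=10$, a zero eigenvalue.

Each row gives a transposition or a 3-cycle. Hence $G_{9,m}$ and $G_{10,m}$ are non-solvable for every integer $m\ge0$.

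This result propagates to large $n$. Fix an integer $m\ge0$ and $l\in\{9,10\}$, and write $P_n$, $Q_n$ to indicate the value of $n$. Let $p>10$ be a prime. The numbers $r^2$ with $r=l,l-2,\dots$ and $r>0$ are distinct modulo $p$. By Hensel's lemma the series $x_r/t=r^2+O(1/t)$ for $Q_l$ have $p$-integral coefficients, and they reduce to the corresponding series over $\F_p$. For each solvable $H\subset S_5$, the criterion $(\ast)$ provides a nonzero rational coefficient of a negative power of $t$. Let $\mathcal P$ be the finite set consisting of the primes below $10$ and the primes dividing these coefficients, for both values of $l$. Applying $(\ast)$ over $\F_p$, we see that for $p\notin\mathcal P$ the Galois group of $Q_l$ over $\F_p(t)$ is non-solvable. It stays non-solvable over the quadratic extension $\F_p(w)$.

Now let $n\ge11$, and let a prime $p\notin\mathcal P$ divide $n-l$. By \eqref{u}, the numbers $u_1,\dots,u_l$ for $n$ and for $l$ agree modulo $p$, and $u_{l+1}\equiv0$. So $P_l$ divides $P_n$ in $\F_p[\lambda,w]$. A decomposition group maps onto the automorphism group of the residue field extension \cite[Ch.~VII, \S2]{lang}. Applied to the localization of $\mathbb{Z}[w]$ at $p$, this shows that the Galois group of $Q_l$ over $\F_p(w)$ is a quotient of a subgroup of the Galois group of $P_n$ over $\Q(w)$. The latter is therefore non-solvable. By (c), it is an extension of a subgroup of $G_{n,m}$ by a group of sign changes. So $G_{n,m}$ is non-solvable.

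Thus, if $G_{n,m}$ is solvable and $n\ge11$, all prime factors of $n-9$ and $n-10$ lie in $\mathcal P$. By St{\o}rmer's theorem \cite{stormer}, only finitely many pairs of consecutive positive integers have all their prime factors in a given finite set. Hence $G_{n,m}$ is non-solvable for all large $n$.

Finally, consider the level $N$. If $N\le9$, all its states have $n\le8$, and $Q$ has degree at most $4$. If $N\ge10$, the level contains the states with $m=N-10$ and $n=9$. Their group is transitive and non-solvable, so none of their eigenvalues is expressible by radicals. This completes the proof of C.

\section{Discussion and results}

We have shown that the explicit formula hoped for in \cite{by} does not exist in radicals beyond the range of the Cardano and Ferrari formulae. The threshold is $n=8$ for a formula in $m$ and $\gamma$, and $N=9$ for the spectrum of a given level.

A wider class of formulae does not help. An algebraic function with a non-solvable monodromy group is not representable by quadratures \cite{khov}. This means that it cannot be built from constants and $\gamma$ by arithmetic operations, exponentiation, integration, differentiation and composition. So in all the non-solvable cases above the eigenvalues are not elementary functions of $\gamma$, nor indefinite integrals of such functions. By \cite{y}, the first-order Stark shift is $\lambda$ times a nonzero rational function of $\gamma$. Therefore the same conclusions hold for the Stark splitting.

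The result A has no exceptions among the physical states. In flat space the eigenvalues are the unrelated linear functions $\kappa r$. On the sphere all the nonzero eigenvalues with given $N$ and $m$ are branches of one algebraic function of the coupling. Any one of them determines the rest by analytic continuation, and none satisfies an equation of degree less than $2d$ over $\C(\gamma)$.

{\bf Remark} We have $v(M-2k)=k(k+m)(M-k)(M-k+m)$. For $m=\pm1/2$ these are the squared off-diagonal entries of the Lipkin--Meshkov--Glick Hamiltonian $\kappa S_z+(S_+^2+S_-^2)/4$ \cite{lmg} in the two parity sectors of an integer spin. So A also shows that the nonzero levels in each of these sectors form one algebraic function of the field $\kappa$.

One question remains open. We expect that $G_{n,m}=S_d$ for every $n$ and every integer $m\ge0$, but we have not proved it. Our arguments allow finitely many exceptional $m$ for each $n$, and for each $m$ finitely many $n\ge11$ with a solvable group. Such exceptions, if there are any, do not affect the irreducibility or the two thresholds. It would also be interesting to include the magnetic charge; the proof of \eqref{key} uses the symmetry $\lambda\to-\lambda$, which cannot be expected in that case.

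\begin{thebibliography}{99}
\bibitem{ll} L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics: Non-Relativistic Theory}, Pergamon, 1977.
\bibitem{schrod} E.~Schr\"odinger, Proc. Roy. Irish Acad. A {\bf 46} (1940) 9.
\bibitem{higgs} P.~W.~Higgs, J. Phys. A {\bf 12} (1979) 309.
\bibitem{leemon} H.~I.~Leemon, J. Phys. A {\bf 12} (1979) 489.
\bibitem{ps} G.~Pogosyan and A.~Sissakian, Turkish J. Phys. {\bf 21} (1997) 515.
\bibitem{by} S.~Bellucci and V.~Yeghikyan, {\it The Coulomb problem on a 3-sphere and Heun polynomials}, arXiv:1302.0798.
\bibitem{y} V.~Yeghikyan, {\it The Stark effect on a 3-sphere: the integrable case}, arXiv:2612.07363.
\bibitem{shapiro} B.~Shapiro, {\it Reducibility of spectral curves of finite Jacobi pencils}, arXiv:2605.14817.
\bibitem{dm} P.~Djakov and B.~Mityagin, {\it Trace formula and spectral Riemann surfaces for a class of tri-diagonal matrices}, J. Approx. Theory {\bf 139} (2006) 293.
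\bibitem{msw} J.~Meixner, F.~W.~Sch\"afke and G.~Wolf, {\it Mathieu Functions and Spheroidal Functions and Their Mathematical Foundations}, Lecture Notes in Math. 837, Springer, 1980.
\bibitem{gp} S.~Graffi and T.~Paul, {\it The Schr\"odinger equation and canonical perturbation theory}, Commun. Math. Phys. {\bf 108} (1987) 25.
\bibitem{lang} S.~Lang, {\it Algebra}, 3rd ed., Springer, 2002.
\bibitem{stormer} C.~St{\o}rmer, {\it Quelques th\'eor\`emes sur l'\'equation de Pell $x^2-Dy^2=\pm1$ et leurs applications}, Skrifter Videnskabs-selskabet (Christiania), Mat.-Naturv. Kl. I, no.~2 (1897).
\bibitem{khov} A.~G.~Khovanskii, {\it On solvability and unsolvability of equations in explicit form}, Russian Math. Surveys {\bf 59} (2004) 661.
\bibitem{lmg} H.~J.~Lipkin, N.~Meshkov and A.~J.~Glick, Nucl. Phys. {\bf 62} (1965) 188.
\end{thebibliography}

\end{document}
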